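\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{THREE}{Theorem~\ref{thm:three}}
\newtheorem*{ALL}{Theorem~\ref{thm:all}}
\newtheorem*{POLY}{Theorem~\ref{thm:poly}}
\newcommand\rank{\operatorname{rank}}
\newcommand\supp{\operatorname{supp}}
\newcommand\A{\mathbf{A}}
\newcommand\T{\mathcal{T}}
\newcommand\GF{\mathrm{GF}(2)}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\rc[2]{$#1^{+#2}$-rank-connected}
\begin{document}
\title[Chain theorems for rank connectivity]{Chain theorems for rank connectivity and a polynomial bound on excluded pivot-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $k^{+\ell}$-rank-connected if each of its cuts of rank below $k$ has a side with fewer than $k+\ell$ vertices.
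Oum showed that one vertex can be removed from a large prime $3^{+2}$-rank-connected graph to leave a prime $3^{+3}$-rank-connected pivot-minor, and asked for a theorem in which no connectivity is lost.
We show that every prime $3^{+3}$-rank-connected graph on at least $16$ vertices has a prime $3^{+3}$-rank-connected pivot-minor with one or two fewer vertices.
For $3^{+\ell}$ with $\ell>3$, removing at most three vertices suffices, and three can be necessary.
For arbitrary $k$, we show that one vertex can be removed at the cost of increasing $\ell$ by $O(k^4)$, independently of $\ell$.
The same method shows that the excluded pivot-minors for rank-width at most $k$ have $O(k^9)$ vertices. The previous bounds were of order $6^k$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be a graph with adjacency matrix $\A_G$ over $\GF$.
The \emph{cut-rank} of a set $X\subseteq V(G)$ is $\rho_G(X)=\rank\A_G[X,V(G)-X]$.
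Following Oum~\cite{Oum23}, we call $G$ \emph{\rc{k}{\ell}} if $\rho_G(X)<k$ implies $\min(\abs X,\abs{V(G)-X})<k+\ell$.
A graph is \emph{prime} if it is connected and \rc{2}{0}.

A chain theorem says that a well-connected object has a slightly smaller minor that is still well connected.
Our starting point is the following one. Pivot-minors are defined in Section~\ref{sec:prelim}.

\begin{theorem}[{Oum~\cite[Theorem 4.1]{Oum23}}]\label{thm:oum}
A prime \rc{3}{2} graph on $n\ge10$ vertices has a prime \rc{3}{3} pivot-minor on $n-1$ vertices.
\end{theorem}

This theorem cannot be iterated, since its conclusion is weaker than its hypothesis.
Oum~\cite[Section 8]{Oum23} asked whether prime \rc{3}{3} graphs satisfy a chain theorem that stays inside the class.
We answer this question, and we treat every larger $\ell$ as well.

\begin{THREE}
Let $\ell\ge3$, and let $G$ be a prime \rc{3}{\ell} graph on $n\ge3\ell+7$ vertices.
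\begin{enumerate}[(i)]
\item $G$ has a prime \rc{3}{(\ell+1)} pivot-minor on $n-1$ vertices.
\item $G$ has a prime \rc{3}{\ell} pivot-minor on $n-1$, $n-2$, or $n-3$ vertices. If $\ell=3$, then it has one on $n-1$ or $n-2$ vertices.
\end{enumerate}
\end{THREE}

The outcome $n-3$ cannot be dropped when $\ell=4,7,10,\ldots$; see Proposition~\ref{prop:sharp}.

Our second theorem covers cuts of every rank.
It is known that any vertex of a \rc{k}{\ell} graph can be removed so as to leave a \rc{k}{(2\ell+k-1)} pivot-minor (Proposition~\ref{prop:bixby}).
For $k=3$, Theorems~\ref{thm:oum} and~\ref{thm:three} avoid this doubling of $\ell$ by choosing the vertex well.
We show that the doubling can be avoided for all $k$ at once.

\begin{ALL}
Every graph $G$ on $n\ge1$ vertices has a pivot-minor $H$ on $n-1$ vertices such that the following holds for all $k\ge1$ and $\ell\ge0$.
If $G$ is \rc{k}{\ell}, then $H$ is \rc{k}{\ell'} with $\ell'=\ell+\binom{2k+2}{4}$.
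\end{ALL}

Oum applied his results to the \emph{excluded pivot-minors} for rank-width at most $k$.
These are the graphs of rank-width above $k$ all of whose pivot-minors on fewer vertices have rank-width at most $k$.
Adapting the work of Geelen, Gerards, Robertson, and Whittle~\cite{GGRW03} on matroids, he had bounded their number of vertices by $(6^{k+1}-1)/5$ in~\cite{Oum05}, and he lowered this to $(3.5\cdot6^k-1)/5$ for $k\ge2$ in~\cite{Oum23}.
Recently he determined these graphs for $k=2$~\cite{Oum26}.
We know of no later improvement for general $k$.
The method behind Theorem~\ref{thm:all} gives a polynomial bound, which is smaller than that of~\cite{Oum23} for every $k\ge5$.

\begin{POLY}
For $k\ge1$, every excluded pivot-minor for rank-width at most $k$ has at most $6\binom{k+8}{9}+1$ vertices.
\end{POLY}

Several other chain theorems are close to ours.
Allys~\cite{Allys} proved one for prime graphs.
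Lee and Oum~\cite{LOchain} proved one for sequentially $3$-rank-connected graphs, using the larger supply of vertex-minors.
Geelen~\cite{Geelen25} showed that any vertex can be removed without splitting a tangle; that result does not control the sizes of the sides of a cut.
For matroids, Geelen and Zhou~\cite{GZ} treated the analogue of $\ell=2$, and Hall~\cite{Hall} proved the following analogue of $\ell=3$.
If a $3$-connected matroid is $4$-connected up to separators of size $5$, then it has a minor with the same property and with one or two fewer elements.

Matroids are relevant because the cut-rank function of a fundamental graph of a binary matroid $M$ is the connectivity function $\lambda_M(X)=r(X)+r(E(M)-X)-r(M)$, and the pivot-minors of that graph are the fundamental graphs of the minors of $M$~\cite{Oum05}.
Thus Theorem~\ref{thm:three}(ii) for $\ell=3$ and bipartite $G$ is a case of Hall's theorem.
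In the other direction, Theorem~\ref{thm:poly} bounds the size of the binary excluded minors for branch-width at most $k$ by $O(k^9)$.

The proofs of Theorems~\ref{thm:all} and~\ref{thm:poly} use an idea from the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW}, in the polynomial form given by Wahlstr\"om~\cite{Wahlstrom}.
One shows that each indispensable vertex is separated from all the others by a few flats of a linear matroid, and then counts dimensions.
The new step is to obtain these flats by intersecting an obstruction to deleting a vertex with an obstruction to pivoting it away.
Earlier results on keeping several connectivities in a minor have exponential or larger bounds; see Chen and Whittle~\cite{CW}, Lee and Oum~\cite{LOinter}, and Li and Chen~\cite{LC}.
The last of these papers also uses coverings by flats of the linkage matroid that appears in Section~\ref{sec:lift}.

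Section~\ref{sec:prelim} collects the tools we need, and Section~\ref{sec:three} proves Theorem~\ref{thm:three}.
Section~\ref{sec:lift} contains the dimension argument.
It is applied to rank connectivity in Section~\ref{sec:all} and to rank-width in Section~\ref{sec:rwd}.
Sections~\ref{sec:lift}--\ref{sec:rwd} do not depend on Section~\ref{sec:three}.

\section{Preliminaries: Pivoting and isotropic vectors}\label{sec:prelim}
Graphs are finite and simple, and the parts of a partition may be empty.
Let $uv$ be an edge of $G$.
Among the other vertices, consider those adjacent to $u$ only, those adjacent to $v$ only, and those adjacent to both.
The \emph{pivot} $G\wedge uv$ is obtained by complementing the adjacency between every two of these three classes and then exchanging the names of $u$ and $v$.
A \emph{pivot-minor} is obtained by a sequence of pivots and vertex deletions.
We put $G/v=(G\wedge uv)\setminus v$ for a neighbor $u$ of $v$, and $G/v=G\setminus v$ if $v$ is isolated.

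Pivots do not change the cut-rank function, and $\rho_{G/v}$ does not depend on the choice of $u$~\cite{Oum05}.
Hence $\rho_H(X\cap V(H))\le\rho_G(X)$ for every pivot-minor $H$ of $G$.
The cut-rank function is symmetric and submodular, so it also satisfies
\begin{equation}\label{eq:posi}
\rho_G(X-Y)+\rho_G(Y-X)\le\rho_G(X)+\rho_G(Y).
\end{equation}
We use three results from~\cite{Oum23}.

\begin{lemma}[{\cite[Lemmas 2.3 and 2.6]{Oum23}}]\label{lem:ineq}
Let $v\in V(G)$, let $H\in\{G\setminus v,G/v\}$, and let $X,Y\subseteq V(G)-\{v\}$. Then
\begin{align}
\rho_H(X\cap Y)+\rho_G(X\cup Y\cup\{v\})&\le\rho_H(X)+\rho_G(Y\cup\{v\}),\label{eq:a}\\
\rho_G(X\cap Y)+\rho_H(X\cup Y)&\le\rho_H(X)+\rho_G(Y),\label{eq:b}\\
\rho_G(X\cap Y)+\rho_G(X\cup Y\cup\{v\})&\le\rho_{G\setminus v}(X)+\rho_{G/v}(Y)+1.\label{eq:c}
\end{align}
\end{lemma}
The first two inequalities are stated there for $H=G\setminus v$. They follow for $G/v$ by pivoting first.

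\begin{proposition}[{\cite[Proposition 2.7]{Oum23}}]\label{prop:bixby}
If $G$ is \rc{k}{\ell} and $v\in V(G)$, then one of $G\setminus v$ and $G/v$ is \rc{k}{(2\ell+k-1)}.
\end{proposition}

\begin{proposition}[{\cite[Proposition 3.1]{Oum23}}]\label{prop:closed}
Let $G$ be a prime graph on at least $8$ vertices.
Suppose that $\abs X>2$, $\rho_G(X)=2$, and $\rho_G(X\cup\{y\})>2$ for all $y\in V(G)-X$.
Then $G\setminus v$ or $G/v$ is prime for some $v\in X$.
\end{proposition}

In Section~\ref{sec:three} we use Bouchet's description of a graph as an isotropic system~\cite{Bouchet}.
We recall the part that we need.
Let $K=\GF^2$ with the alternating form $\langle(a,b),(c,d)\rangle=ad+bc$.
Thus $\langle\alpha,\beta\rangle=1$ exactly when $\alpha$ and $\beta$ are distinct and nonzero.
For a graph $G$ with vertex set $V$, let $L_G\subseteq K^V$ be the space of all vectors $w$ of the form $w(u)=(y_u,(\A_Gy)_u)$ with $y\in\GF^V$.
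For a subspace $L$ of $K^V$, let $L(X)$ consist of the vectors in $L$ whose support is contained in $X$.
Since $\A_G$ is symmetric,
\begin{equation}\label{eq:orth}
\sum_{u\in V}\langle w(u),w'(u)\rangle=0\qquad\text{for all }w,w'\in L_G.
\end{equation}
Since $L_G(X)$ is isomorphic to the kernel of $\A_G[V-X,X]$,
\begin{equation}\label{eq:dim}
\dim L_G(X)=\abs X-\rho_G(X).
\end{equation}

A \emph{removal} with domain $R\subseteq V$ is a function $\varphi\colon R\to\{(0,1),(1,0)\}$.
A vector $w$ \emph{respects} $\varphi$ if $w(u)\in\{0,\varphi(u)\}$ for all $u\in R$.
Let $L_G^\varphi$ be the space of restrictions to $V-R$ of the vectors in $L_G$ that respect $\varphi$.

\begin{lemma}\label{lem:removal}
For each removal $\varphi$ with domain $R$, there is a pivot-minor $G_\varphi$ of $G$ on $V-R$ such that
\[\dim L_G^\varphi(W)=\abs W-\rho_{G_\varphi}(W)\qquad\text{for all }W\subseteq V-R.\]
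For $v\in V-R$, the two extensions of $\varphi$ to $R\cup\{v\}$ give the cut-rank functions of $G_\varphi\setminus v$ and $G_\varphi/v$, in some order.
\end{lemma}
\begin{proof}
By definition, $L_{G\setminus v}=L_G^\varphi$ for the removal $v\mapsto(0,1)$.
If $uv$ is an edge, then solving $z=\A_Gy$ for $y_u$ and $y_v$ shows that $L_{G\wedge uv}$ arises from $L_G$ by exchanging the two coordinates of $K$ at $u$ and at $v$.
So for the removal $v\mapsto(1,0)$, the spaces $L_{G/v}$ and $L_G^\varphi$ agree up to such an exchange at $u$.
If $v$ is isolated, they are equal.
Exchanges do not affect supports, so the lemma follows from \eqref{eq:dim} by induction on $\abs R$.
\end{proof}

\section{Generating prime \rc{3}{\ell} pivot-minors}\label{sec:three}

\begin{theorem}\label{thm:three}
Let $\ell\ge3$, and let $G$ be a prime \rc{3}{\ell} graph on $n\ge3\ell+7$ vertices.
\begin{enumerate}[(i)]
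\item $G$ has a prime \rc{3}{(\ell+1)} pivot-minor on $n-1$ vertices.
\item $G$ has a prime \rc{3}{\ell} pivot-minor on $n-1$, $n-2$, or $n-3$ vertices. If $\ell=3$, then it has one on $n-1$ or $n-2$ vertices.
\end{enumerate}
\end{theorem}

If $G$ is \rc{3}{2}, then Theorem~\ref{thm:oum} gives both conclusions.
Otherwise we may decrease $\ell$ until $G$ is not \rc{3}{(\ell-1)}, and we still have $\ell\ge3$.
Write $V=V(G)$, $L=L_G$, and $t=\ell+2$.
Then $t\ge5$ and $n\ge3t+1$, and so
\begin{equation}\label{eq:gap}
\rho_G(Z)\ge3\qquad\text{whenever }t<\abs Z\le2t.
\end{equation}
A \emph{block} is a set of $t$ vertices with cut-rank $2$.
By the choice of $\ell$ there is a block. We fix one and call it $X$.

We will remove vertices from $X$.
The only danger is that another block then absorbs one of the remaining vertices of $X$.
To record this, call $w\in L$ a \emph{threat} if its support is contained in $X\cup Z$ for some block $Z$ disjoint from $X$.
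Put
\[\supp_X(w)=\supp(w)\cap X,\qquad\langle w,w'\rangle_X=\sum_{u\in X}\langle w(u),w'(u)\rangle.\]
Call a removal $\varphi$ with domain $R\subseteq X$ \emph{admissible} if $\abs{X-R}\ge3$ and $\rho_{G_\varphi}(W)\ge2$ for every $W\subseteq X-R$ with $\abs W\ge2$.

\begin{lemma}\label{lem:admissible}
If $\varphi$ is an admissible removal with domain $R$, then $G_\varphi$ is prime and \rc{3}{(\ell+1)}.
If in addition $G_\varphi$ is not \rc{3}{\ell}, then some threat respects $\varphi$ and has exactly one vertex of $X-R$ in its support.
\end{lemma}
\begin{proof}
Let $H=G_\varphi$ and $X'=X-R$.
We have $\rho_H(X')=2=\rho_G(X)$.
So the spaces $L(V-X)\subseteq L^\varphi(V-X)$ have the same dimension and are equal.
It follows that
\begin{equation}\label{eq:outside}
\rho_H(W)=\rho_G(W)\qquad\text{for all }W\subseteq V-X.
\end{equation}
Let $(A,B)$ be a partition of $V(H)$. By symmetry, assume $\abs{A\cap X'}\ge2$.
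Then $\rho_H(A\cap X')\ge\rho_H(X')$, so submodularity and \eqref{eq:outside} give
\begin{equation}\label{eq:push}
\rho_G(B-X)=\rho_H(A\cup X')\le\rho_H(A).
\end{equation}
If also $\abs{B\cap X'}\ge2$, then likewise $\rho_G(A-X)\le\rho_H(A)$.

Suppose that $\rho_H(A)\le1$.
Since $G$ is prime, $\abs{B-X}\le1$.
If $\abs{B\cap X'}\ge2$, then also $\abs{A-X}\le1$, which is impossible as $n>t+2$.
Hence $\abs{B\cap X'}\le1$.
Every vertex of $H$ has cut-rank $1$, by admissibility and \eqref{eq:outside}.
If $B=\{x,y\}$ with $x\in X'$ and $y\notin X$, then \eqref{eq:outside} and submodularity give
\[\rho_G(X\cup\{y\})=\rho_H(X'\cup\{y\})\le\rho_H(X')+\rho_H(B)-\rho_H(\{x\})\le2,\]
contrary to \eqref{eq:gap}.
So $\abs B\le1$. As $H$ has no isolated vertex, $H$ is prime.

Now suppose that $\rho_H(A)\le2$ and $\abs A,\abs B>t$, and put $Z=B-X$.
By \eqref{eq:push} we have $\rho_G(Z)\le2$, and $V-Z$ contains $A$, so $\abs Z\le t$.
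If $\abs{B\cap X'}\ge2$, then also $\abs{A-X}\le t$, and so $n\le3t$, which is false.
Therefore $Z$ is a block and $B=Z\cup\{x\}$ for some $x\in X'$.
In particular $\abs B=t+1$, which proves that $H$ is \rc{3}{(\ell+1)}.
Finally,
\[\dim L^\varphi(B)\ge t-1>t-2=\dim L^\varphi(Z),\]
so some vector in $L^\varphi(B)$ is nonzero at $x$.
It is the restriction of the required threat.
\end{proof}

\begin{lemma}\label{lem:threat}
Let $w$ be a threat.
\begin{enumerate}[(i)]
\item $\abs{\supp_X(w)}\ne1$.
\item If $w'$ is a threat or belongs to $L(X)$, then $\langle w,w'\rangle_X=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be a block disjoint from $X$ with $w\in L(X\cup Z)$.
If $\supp_X(w)=\{x\}$, then $\dim L(Z\cup\{x\})>\dim L(Z)$.
So $\rho_G(Z\cup\{x\})\le2$ by \eqref{eq:dim}, contrary to \eqref{eq:gap}. This proves (i).

For $w'\in L(X)$, statement (ii) is \eqref{eq:orth}.
So let $w'\in L(X\cup Z')$, where $Z'$ is a block disjoint from $X$.
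By \eqref{eq:orth},
\[\langle w,w'\rangle_X=\sum_{u\in Z\cap Z'}\langle w(u),w'(u)\rangle,\]
and we are done if $Z\cap Z'=\emptyset$.

Suppose that $Z\cap Z'=\{y\}$.
Since $G$ is prime, $\dim L(Z-\{y\})\le t-3<\dim L(Z)$.
So some $\tau\in L(Z)$ is nonzero at $y$, and similarly some $\tau'\in L(Z')$ is nonzero at $y$.
In each of the pairs $(\tau,\tau')$, $(w,\tau')$, $(\tau,w')$, the supports can meet only in $y$.
By \eqref{eq:orth}, we get $\tau(y)=\tau'(y)$ and $w(y),w'(y)\in\{0,\tau(y)\}$.
Hence $\langle w(y),w'(y)\rangle=0$.

Suppose that $\abs{Z\cap Z'}\ge2$.
Submodularity gives $\rho_G(Z\cup Z')\le2$, so $Z=Z'$ by \eqref{eq:gap}.
Again by \eqref{eq:gap}, $\dim L(X\cup Z)\le2t-3$, while $L(X)\oplus L(Z)$ has dimension $2t-4$.
So one of $w$, $w'$, $w+w'$ lies in $L(X)\oplus L(Z)$.
By \eqref{eq:orth}, that vector is orthogonal to all of $L$ under $\langle\cdot,\cdot\rangle_X$.
Since this form is alternating, $\langle w,w'\rangle_X=0$ in each case.
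\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By \eqref{eq:gap} and Proposition~\ref{prop:closed}, there are $v\in X$ and a removal $\varphi_1\colon v\mapsto\alpha$ such that $G_{\varphi_1}$ is prime.
Then $\varphi_1$ is admissible, and Lemma~\ref{lem:admissible} proves (i).

Suppose that (ii) fails.
Then the second part of Lemma~\ref{lem:admissible} supplies a threat for every admissible removal of one or two vertices, and also of three vertices if $t\ge6$.
Call a vector \emph{relevant} if it is a threat or belongs to $L(X)$.

(1) The threat $w$ supplied for $\varphi_1$ satisfies, by Lemma~\ref{lem:threat}(i),
\[\supp_X(w)=\{v,x\}\quad\text{and}\quad w(v)=\alpha\]
for some $x\in X-\{v\}$.
Choose $\beta\in\{(0,1),(1,0)\}$ with $\beta\ne w(x)$, and let $\varphi_2$ extend $\varphi_1$ by $x\mapsto\beta$.
If a relevant vector $z$ respects $\varphi_2$, then $0=\langle z,w\rangle_X=\langle z(x),w(x)\rangle$, and so $z(x)=0$.
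Consequently $L^{\varphi_2}(W)$ and $L^{\varphi_1}(W)$ have the same dimension for every $W\subseteq X-\{v,x\}$, and $\varphi_2$ is admissible.
The threat $w'$ supplied for $\varphi_2$ vanishes at $x$. By Lemma~\ref{lem:threat}(i),
\[\supp_X(w')=\{v,a\}\quad\text{and}\quad w'(v)=\alpha\]
for some $a\in X-\{v,x\}$. Let $T=\{v,x,a\}$.

(2) If $z$ is relevant and $z(x)=\beta$, then orthogonality to $w$ and to $w'$ gives
\begin{equation}\label{eq:ones}
\langle z(x),w(x)\rangle=\langle z(v),\alpha\rangle=\langle z(a),w'(a)\rangle=1.
\end{equation}
In particular $T\subseteq\supp(z)$.
Let $\varphi_3$ be the removal $x\mapsto\beta$ with domain $\{x\}$.
By \eqref{eq:ones} and Lemma~\ref{lem:threat}(i), no threat respecting $\varphi_3$ has exactly one vertex of $X-\{x\}$ in its support.
So $\varphi_3$ is not admissible, and $\rho_{G_{\varphi_3}}(W)\le1$ for some $W\subseteq X-\{x\}$ with $\abs W\ge2$.

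Since $\varphi_2$ extends $\varphi_3$, we have $\rho_{G_{\varphi_2}}(W-\{v\})\le1$.
As $\varphi_2$ is admissible, $\abs W=2$.
Thus some nonzero $\sigma\in L(W\cup\{x\})$ respects $\varphi_3$.
We have $L(W)=\{0\}$ because $G$ is prime, so $\sigma(x)=\beta$.
Therefore $\sigma$ satisfies \eqref{eq:ones}, and $\supp(\sigma)=T$.

(3) Assume that $t\ge6$.
Let $\varphi_4$ extend $\varphi_2$ to $T$ with $\varphi_4(a)\ne w'(a)$, and let $z$ be a relevant vector respecting $\varphi_4$.
Orthogonality to $w$ gives $z(x)=0$, and orthogonality to $w'$ gives $z(a)=0$.
Then \eqref{eq:orth} gives $\langle z(v),\sigma(v)\rangle=0$.
Since $z(v)\in\{0,\alpha\}$ and $\langle\sigma(v),\alpha\rangle=1$, we get $z(v)=0$.
So every such $z$ vanishes on $T$.
It follows that $\rho_{G_{\varphi_4}}(W)=\rho_G(W)$ for all $W\subseteq X-T$, and $\varphi_4$ is admissible.
The threat supplied for $\varphi_4$ also vanishes on $T$, and so it contradicts Lemma~\ref{lem:threat}(i).

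(4) Assume that $t=5$, and write $X-T=\{b,c\}$.
Every set $S$ with $T\subseteq S\subseteq X$ has $\rho_G(S)\ge2$.
By \eqref{eq:c}, one of $G\setminus b$ and $G/b$ gives cut-rank at least $2$ to every set between $T$ and $X-\{b\}$.
Repeating this argument with $c$, we find a removal $\varphi_5$ with domain $\{b,c\}$ such that $\rho_{G_{\varphi_5}}(T)\ge2$.
Then $L^{\varphi_5}(T)$ is spanned by $\sigma$, whose support is all of $T$. So $\varphi_5$ is admissible.

Let $z$ be the threat supplied for $\varphi_5$, and let $y$ be the only vertex of $T$ in its support.
Orthogonality to $\sigma$ gives $z(y)=\sigma(y)$.
By \eqref{eq:ones} for $\sigma$, we get $\langle z,w\rangle_X=1$ if $y\in\{v,x\}$, and $\langle z,w'\rangle_X=1$ if $y=a$.
Both contradict Lemma~\ref{lem:threat}(ii).
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $\ell=3d-2$ with $d\ge2$.
There are arbitrarily large prime \rc{3}{\ell} graphs having no prime \rc{3}{\ell} pivot-minor with one or two fewer vertices.
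\end{proposition}
\begin{proof}
Let $Q$ be a set with $\abs Q\ge5$.
For each triple in $Q$, take $d$ new vertices and join each of them to the three members of the triple.
Call the three edges at a new vertex a \emph{claw}, and call the $3d=\ell+2$ edges arising from a triple a \emph{bundle}.
Let $M$ be the cycle matroid of this graph, and let $G$ be a fundamental graph of $M$.

Let $(A,B)$ be a partition of $E(M)$ with $\lambda_M(A)\le2$.
If neither $A$ nor $B$ connects $Q$, then some $p,q\in Q$ are connected by neither.
Each of the $m=d(\abs Q-2)$ paths of length two from $p$ to $q$ then has one edge in $A$ and one in $B$.
Restricting to these paths gives $\lambda_M(A)\ge m-1>2$, a contradiction.
So we may assume that $A$ connects $Q$.
Then $\lambda_M(B)=r(B)-j$, where $j$ is the number of claws contained in $B$.
If $j=0$, then $\abs B=\lambda_M(B)\le2$, because any three edges are independent.
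If $j\ge1$, then $r(B)\ge j+2$, with equality only if $B$ lies in one bundle.
Hence $G$ is prime and \rc{3}{\ell}.

Let $N$ be a $3$-connected minor of $M$ with one or two fewer elements, and consider a claw that has lost an edge.
Some edge $zp$ of this claw, with $p\in Q$, was contracted; otherwise the rest of the claw would contain a cocircuit of $N$ of size at most two.
Some other edge $e=zq$ of the claw remains, and it now joins $p$ and $q$.
At least two other triples contain $p$ and $q$, so one of them has an intact bundle $Z$.
As $Z$ spans $e$ in $N$, we have $\lambda_N(Z\cup\{e\})\le2$.
Both $Z\cup\{e\}$ and its complement have more than $\ell+2$ elements, so the fundamental graphs of $N$ are not \rc{3}{\ell}.
\end{proof}

\section{Lifting partitions}\label{sec:lift}
Fix a graph $G$ with vertex set $V$, a set $Y\subseteq V$, and an integer $s\ge2$.
Let $v\in Y$ and $H\in\{G\setminus v,G/v\}$.
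A \emph{lift} of a partition $(A_1,\ldots,A_s)$ of $V(H)$ is a partition $(A_1',\ldots,A_s')$ of $V$ such that
\[A_i'-Y=A_i-Y\quad\text{and}\quad\rho_G(A_i')\le\rho_H(A_i)\qquad\text{for all }i.\]
We call $H$ \emph{$(Y,s)$-faithful} if every partition of $V(H)$ into $s$ parts has a lift.
This section proves that almost every vertex of $Y$ can be removed faithfully.

\begin{theorem}\label{thm:lift}
Let $m=\rho_G(Y)$.
For all but at most $\binom{m+s^2-1}{s^2}$ vertices $v\in Y$, at least one of $G\setminus v$ and $G/v$ is $(Y,s)$-faithful.
\end{theorem}

For $S\subseteq Y$, let
\[\kappa(S)=\min\{\rho_G(Z):S\subseteq Z\subseteq Y\}.\]
This is known to be the rank function of a matroid on $Y$; see~\cite[Section 2]{LOinter}.
We need that matroid to be linear.
This follows from a special case of the rank formula for mixed matrices (see Murota~\cite{Murota}), whose short proof we include.

\begin{lemma}\label{lem:mixed}
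Let $M$ be a $V\times V$ matrix over a field, and let $(S,W,T)$ be a partition of $V$.
Let $D$ be the diagonal matrix with independent indeterminates in the positions indexed by $W$ and zeros elsewhere. Then
\[\rank(M+D)[S\cup W,T\cup W]=\abs W+\min_{U\subseteq W}\rank M[S\cup U,T\cup(W-U)].\]
\end{lemma}
\begin{proof}
We use induction on $\abs W$, the case $W=\emptyset$ being trivial.
Let $w\in W$ have the indeterminate $x$.
Add $x$ to the $(w,w)$-entry of $M$, and let $M'$ be the Schur complement of that entry.
With $W'=W-\{w\}$ and $D'=D[V-\{w\},V-\{w\}]$, the left side equals $1+\rank(M'+D')[S\cup W',T\cup W']$.

For a partition $(I,J)$ of $V-\{w\}$, put $N=M[I,J]$, $b=M[I,\{w\}]$, and $c=M[\{w\},J]$. Then
\[1+\rank M'[I,J]=\rank\begin{pmatrix}N&b\\c&M_{ww}+x\end{pmatrix}.\]
Because $x$ is an indeterminate, this rank is $\rank N+1$ if $b$ is in the column space of $N$ or $c$ is in its row space.
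Otherwise it is $\rank N+2$. Hence
\[\rank M'[I,J]=\min\bigl(\rank M[I\cup\{w\},J],\ \rank M[I,J\cup\{w\}]\bigr).\]
The induction hypothesis for $M'$ now gives the formula.
\end{proof}

\begin{lemma}\label{lem:linear}
There are vectors $p_u$ $(u\in Y)$ in a space of dimension $\rho_G(Y)$ over some field such that, for every $S\subseteq Y$, the span of $\{p_u:u\in S\}$ has dimension $\kappa(S)$.
\end{lemma}
\begin{proof}
Obtain $P$ from $\A_G[Y,Y]$ by placing independent indeterminates on the diagonal. Then $P$ is invertible.
Let $p_u$ be the row indexed by $u$ of $F=P^{-1}\A_G[Y,V-Y]$.
These rows span a space of dimension $\rho_G(Y)$.

Given $S\subseteq Y$, put $W=Y-S$ and $Q=\bigl(P[Y,W]\ \big|\ \A_G[Y,V-Y]\bigr)$.
By Lemma~\ref{lem:mixed}, $\rank Q=\abs W+\kappa(S)$.
On the other hand, $P^{-1}Q=\bigl(I[Y,W]\ \big|\ F\bigr)$, where $I$ is the identity matrix.
This matrix has rank $\abs W+\rank F[S,V-Y]$.
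\end{proof}

For $v\in Y$ and $H\in\{G\setminus v,G/v\}$, call a set $A\subseteq V(H)$ \emph{tight in $H$} if
\[\rho_G(Z)>\rho_H(A)\qquad\text{whenever }A\cup\{v\}\subseteq Z\subseteq A\cup Y.\]

\begin{lemma}\label{lem:tight}
If $H$ is not $(Y,s)$-faithful, then $V(H)$ has a partition into $s$ sets that are tight in $H$.
\end{lemma}
\begin{proof}
Among the partitions $(A_1,\ldots,A_s)$ of $V(H)$ with no lift, choose one minimizing $\sum_i\rho_H(A_i)$.
By symmetry it suffices to show that $A_1$ is tight.
Let $\mathcal W$ be the family of sets $W$ with $A_1\subseteq W\subseteq(A_1\cup Y)-\{v\}$.

Choose $W\in\mathcal W$ minimizing $\rho_H(W)$.
For $j\ge2$ we have $W-A_j\in\mathcal W$, so \eqref{eq:posi} gives $\rho_H(A_j-W)\le\rho_H(A_j)$.
The partition $(W,A_2-W,\ldots,A_s-W)$ agrees with the original one outside $Y$, and none of its parts has larger cut-rank than before.
A lift of it would be a lift of the original partition, so it has none.
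By minimality, $\rho_H(W)=\rho_H(A_1)$.
Thus every member of $\mathcal W$ has cut-rank at least $\rho_H(A_1)$ in $H$.

Suppose that $A_1\cup\{v\}\subseteq Z\subseteq A_1\cup Y$ and $\rho_G(Z)\le\rho_H(A_1)$.
For $j\ge2$, apply \eqref{eq:b} to $A_j$ and $V-Z$ and take complements to obtain
\[\rho_G(A_j-Z)+\rho_H(Z-A_j-\{v\})\le\rho_H(A_j)+\rho_G(Z).\]
The set $Z-A_j-\{v\}$ is in $\mathcal W$, so the second term on the left is at least $\rho_H(A_1)\ge\rho_G(Z)$.
Hence $\rho_G(A_j-Z)\le\rho_H(A_j)$.
Then $(Z,A_2-Z,\ldots,A_s-Z)$ is a lift, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $A$ be tight in $G\setminus v$, let $B$ be tight in $G/v$, and put $C=A\cap B\cap Y$.
Then $\kappa(C\cup\{v\})>\kappa(C)$.
\end{lemma}
\begin{proof}
Choose $Z$ with $C\cup\{v\}\subseteq Z\subseteq Y$ and $\rho_G(Z)=\kappa(C\cup\{v\})$.
By \eqref{eq:a} and the tightness of $A$,
\[\rho_{G\setminus v}(A\cap Z)\le\rho_G(Z)+\rho_{G\setminus v}(A)-\rho_G(A\cup Z)\le\rho_G(Z)-1.\]
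Note that $A\cap Z\cap B=C$.
By \eqref{eq:c} and the tightness of $B$,
\[\rho_G(C)\le\rho_{G\setminus v}(A\cap Z)+\rho_{G/v}(B)+1-\rho_G((A\cap Z)\cup B\cup\{v\})\le\rho_{G\setminus v}(A\cap Z).\]
Therefore $\kappa(C)\le\rho_G(C)<\rho_G(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Take the vectors $p_u$ of Lemma~\ref{lem:linear}.
Let $Y_0$ be the set of $v\in Y$ for which neither $G\setminus v$ nor $G/v$ is $(Y,s)$-faithful, and let $v\in Y_0$.
By Lemma~\ref{lem:tight}, the set $V-\{v\}$ has a partition $(A_1,\ldots,A_s)$ into sets tight in $G\setminus v$ and a partition $(B_1,\ldots,B_s)$ into sets tight in $G/v$.
By Lemma~\ref{lem:cell}, $p_v$ is outside the span of $\{p_u:u\in A_i\cap B_j\cap Y\}$.
So there is a linear form $h_{ij}$ that vanishes on this span and has $h_{ij}(p_v)=1$.

The sets $A_i\cap B_j\cap Y$ cover $Y-\{v\}$.
Hence $f_v=\prod_{i,j}h_{ij}$ satisfies $f_v(p_v)=1$ and $f_v(p_u)=0$ for all $u\in Y-\{v\}$.
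It follows that the polynomials $f_v$ $(v\in Y_0)$ are linearly independent.
They are homogeneous of degree $s^2$ in $m$ variables, so $\abs{Y_0}\le\binom{m+s^2-1}{s^2}$.
\end{proof}

\section{Generating \rc{k}{\ell} pivot-minors}\label{sec:all}
We now apply Theorem~\ref{thm:lift} with $s=2$.

\begin{theorem}\label{thm:all}
Every graph $G$ on $n\ge1$ vertices has a pivot-minor $H$ on $n-1$ vertices such that the following holds for all $k\ge1$ and $\ell\ge0$.
If $G$ is \rc{k}{\ell}, then $H$ is \rc{k}{\ell'} with $\ell'=\ell+\binom{2k+2}{4}$.
\end{theorem}
\begin{proof}
Let $Y\subseteq V(G)$ be minimal under inclusion subject to $\abs Y>\binom{\rho_G(Y)+3}{4}$.
Such a set exists, because $V(G)$ satisfies the inequality.
By Theorem~\ref{thm:lift}, there are $v\in Y$ and a $(Y,2)$-faithful $H\in\{G\setminus v,G/v\}$.

Let $(A_1,A_2)$ be a partition of $V(H)$ with $\rho_H(A_1)<k$, and let $(A_1',A_2')$ be a lift.
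Then $\rho_G(A_i')\le k-1$ and $\rho_G(A_i)\le k$, so \eqref{eq:posi} gives $\rho_G(A_i-A_i')\le2k-1$.
The set $A_i-A_i'$ is contained in $Y-\{v\}$.
By the minimality of $Y$, it has at most $\binom{2k+2}{4}$ elements.
If $G$ is \rc{k}{\ell}, then $\abs{A_i'}<k+\ell$ for some $i$, and so $\abs{A_i}<k+\ell+\binom{2k+2}{4}$.
\end{proof}

\section{Excluded pivot-minors for rank-width $k$}\label{sec:rwd}
A \emph{rank-decomposition} of $G$ is a tree whose nodes have degree $1$ or $3$ and whose leaves are identified with the vertices of $G$.
Each edge of the tree splits $V(G)$ into two \emph{sides}, and its \emph{width} is the cut-rank of either side.
The \emph{rank-width} of $G$ is the least $k$ for which some rank-decomposition has all widths at most $k$~\cite{OS}.

For $k\ge1$, a \emph{tangle of order $k+1$} in $G$ is a family $\T$ of sets of cut-rank at most $k$ with the following properties.
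\begin{enumerate}[(T1)]
\item If $\rho_G(A)\le k$, then $A\in\T$ or $V(G)-A\in\T$.
\item No three members of $\T$, distinct or not, cover $V(G)$.
\item $V(G)-\{u\}\notin\T$ for every vertex $u$.
\end{enumerate}
By (T1) and (T3), every singleton is in $\T$.
The duality theorem of Robertson and Seymour~\cite{RS} (see also~\cite{GGRW06}) implies that a graph of rank-width above $k\ge1$ has a tangle of order $k+1$.

\begin{lemma}\label{lem:tangle}
Let $k\ge1$, let $\T$ be a tangle of order $k+1$ in $G$, and let $v\in Y\in\T$.
If $H\in\{G\setminus v,G/v\}$ is $(Y,3)$-faithful, then $H$ has rank-width above $k$.
\end{lemma}
\begin{proof}
By (T2), $G$ has at least four vertices.
Suppose that $H$ has a rank-decomposition with all widths at most $k$.
Call $A\subseteq V(H)$ \emph{small} if $A-Y$ is contained in a member of $\T$.

Let $A$ and $B$ be the sides of an edge of the tree.
Lifting $(A,B,\emptyset)$ gives a set $A'$ with $A'-Y=A-Y$ and $\rho_G(A')\le k$.
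By (T1), $A$ or $B$ is small.
They are not both small, by (T2) and because $Y\in\T$.
Direct each edge of the tree away from its small side.
Some node has only incoming edges, and it is not a leaf, because singletons are small.
This node gives a partition $(A_1,A_2,A_3)$ of $V(H)$ into small sets of cut-rank at most $k$.

Let $(A_1',A_2',A_3')$ be a lift.
If $V(G)-A_i'\in\T$, then $V(G)$ is covered by this set, by $Y$, and by a member of $\T$ containing $A_i-Y$. This contradicts (T2).
So (T1) puts all of $A_1',A_2',A_3'$ in $\T$, which again contradicts (T2).
\end{proof}

\begin{proposition}\label{prop:conn}
Let $k\ge1$, and let $G$ be an excluded pivot-minor for rank-width at most $k$.
If $\rho_G(X)=m\le k$, then $\min(\abs X,\abs{V(G)-X})\le\binom{m+8}{9}$.
\end{proposition}
\begin{proof}
Let $\T$ be a tangle of order $k+1$ in $G$, and let $Y\in\T$ be one of $X$ and $V(G)-X$.
For every $v\in Y$, both $G\setminus v$ and $G/v$ have rank-width at most $k$.
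By Lemma~\ref{lem:tangle}, neither is $(Y,3)$-faithful.
Theorem~\ref{thm:lift} with $s=3$ gives $\abs Y\le\binom{m+8}{9}$.
\end{proof}

The last step is the same as in~\cite[Theorem 7.5]{Oum23}.

\begin{theorem}\label{thm:poly}
For $k\ge1$, every excluded pivot-minor for rank-width at most $k$ has at most $6\binom{k+8}{9}+1$ vertices.
\end{theorem}
\begin{proof}
Let $G$ be such a graph on $n$ vertices, and put $N=\binom{k+8}{9}\ge k$.
By Proposition~\ref{prop:conn}, $G$ is \rc{(k+1)}{(N-k)}.
By Proposition~\ref{prop:bixby}, it has a \rc{(k+1)}{(2N-k)} pivot-minor $H$ on $n-1$ vertices.
So every cut of $H$ of rank at most $k$ has a side with at most $2N$ vertices.
Now $H$ has a rank-decomposition with all widths at most $k$, and some edge of the tree has at least $(n-1)/3$ leaves on each side.
Hence $n-1\le6N$.
\end{proof}

Every pivot-minor is a vertex-minor, so the same bound holds for the excluded vertex-minors for rank-width at most $k$.

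\section{Conclusions}
We have extended Theorem~\ref{thm:oum} to a chain theorem that loses no connectivity when $k=3$ and $\ell\ge3$, and to one with a loss independent of $\ell$ for every $k$.
We have also replaced the exponential bound on the excluded pivot-minors for rank-width by a polynomial one.
We close with three questions.

First, what is the right exponent in Theorem~\ref{thm:poly}?
It is at least $2$.
Indeed, the fundamental graphs of cycle matroids of planar graphs form a pivot-minor-closed class of unbounded rank-width.
By the planar separator theorem, its members on $n$ vertices have rank-width $O(\sqrt n)$.
So this class contains an excluded pivot-minor for rank-width at most $k$ with $\Omega(k^2)$ vertices.

Second, Theorem~\ref{thm:three} says nothing about $\ell=2$.
Is there an analogue for prime \rc{3}{2} graphs of the theorem of Geelen and Zhou~\cite{GZ}?

Third, Theorem~\ref{thm:all} still loses some connectivity, and it need not preserve primeness.
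For $k\ge4$, is there a chain theorem that keeps prescribed bounds on the smaller sides of all cuts of rank below $k$, while removing a bounded number of vertices?

\end{document}
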